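\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\trel}{T_{\mathrm{rel}}}
\newcommand{\tbp}{\tau_{0}^{\mathrm{BP}}}
\newcommand{\aup}{\overline{\alpha}}
\newcommand{\alow}{\underline{\alpha}}

\begin{document}

\title[The Fredrickson-Andersen Model with Random Thresholds]
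{Time Scales of the Fredrickson-Andersen Model with Random Thresholds:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Fredrickson-Andersen model on $\zz^2$ with quenched random
thresholds $1$ and $2$. Shapira proved that, as the density $q$ of empty sites
tends to $0$, the relaxation time is at least $e^{c/q}$, while the time needed
to empty the origin lies between two random powers of $1/q$. We give a short
proof of this theorem. The upper bound follows by comparing the conditional
means of one bounded function given that different boxes are empty, with no
family of canonical paths and no congestion estimate. All lower bounds follow
from one elementary bottleneck.
\end{abstract}

\maketitle

\section{Introduction}

In a kinetically constrained model (KCM) every site of a lattice is either empty
or occupied, and is refreshed at rate $1$ as long as enough of its neighbors are
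empty. Such dynamics were proposed as models of glass-forming liquids \cite{FA}.
Their equilibrium is a product measure with a density $q$ of empty sites, and a
central question is how their time scales grow when $q$ tends to $0$. An account
of the subject can be found in \cite{HT}.

Keeping only the moves that empty a site, and performing all of them at each time
step, one obtains the bootstrap percolation. This process is monotone, and
therefore much easier to analyze. Upper bounds for a KCM usually start from a
mechanism by which the bootstrap percolation empties a region, and turn it into
paths of configurations along which a small empty droplet travels
\cite{CMRT,MT}.

Shapira \cite{Sh} studied a KCM in a random environment, in which each site of
$\zz^2$ requires either one or two empty neighbors. His main result is that two
natural time scales separate. The relaxation time is exponentially large in
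$1/q$, because of remote regions where all thresholds are $2$. The first time at
which the origin is empty is only polynomial in $1/q$, with exponents that depend
on the environment.

The polynomial upper bound is the main difficulty. In \cite{Sh} each
configuration is assigned a path of legal flips, which carries an empty line to
the origin, turns it at corners, and restores the sites behind it. One then
bounds the congestion of these paths. Configurations with no empty line at hand
are added to the target set, and a separate dynamical estimate shows that the
process avoids them. Shapira and Slivken \cite{SS}, working on the polluted
lattice, replaced this last step by an estimate of the time spent in a likely
event, but kept the paths and their congestion. For the lower bounds, \cite{Sh}
uses the spectral gap estimate of \cite{CMRT} for the homogeneous model, a
variational principle, and the decomposition of a span into rectangles.

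In this paper we average before we move. We take a bounded function $u$ that
controls the hitting time, and look at the number
$h(S)=\mu(u\mid S\text{ is empty})$, where $\mu$ is the equilibrium measure. By
Jensen's inequality, $h$ hardly changes when the bootstrap percolation adds a
site to $S$. If two neighboring boxes can empty one another, $h$ is therefore
almost the same on both, since both values are close to its value on their union.
As $h$ vanishes on the box of the origin, it is small along a long path of such
boxes, one of which is likely to be empty at time $0$. This is the entire
argument: no droplet has to be turned, no site has to be restored, and no paths
have to be counted. The lower bounds are all read off from a single lemma.

Several ingredients are borrowed. The good boxes and their percolation are those
of \cite{Sh}. Lemma \ref{lem:resolvent} is a bounded version of the Poisson
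problem identity used in \cite{Sh,SS}; see also \cite{ADP}. The test function in
Lemma \ref{lem:bottleneck} is the one of \cite{Sh}, similar functions appear in
\cite{CMRT}, and the use of two adjacent occupied lines as an obstacle is
classical \cite{AL,Ho}. From the literature, the proof of the main theorem needs
only the graphical construction of the process and the Peierls bound for
percolation.

\section{Mixed threshold Fredrickson-Andersen model}

\subsection{Model and notation}

Fix $\pi\in(0,1)$. The environment $\omega\in\{1,2\}^{\zz^2}$ has a product law
$\nu$ with $\nu(\omega_x=1)=\pi$. We call $x$ \emph{easy} when $\omega_x=1$ and
\emph{difficult} when $\omega_x=2$.

A configuration is an element $\eta$ of $\Omega=\{0,1\}^{\zz^2}$, where
$\eta_x=0$ means that $x$ is \emph{empty}. A set is said to be empty in $\eta$ if
all of its sites are. Under $\mu$ the sites are independent, and each is empty
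with probability $q$. Let $c_x(\eta)$ be the indicator that at least $\omega_x$
neighbors of $x$ are empty. The KCM is the process, reversible with respect to
$\mu$, whose generator and Dirichlet form on local functions are
\[
\cL f=\sum_x c_x\,(\mu_xf-f),\qquad
\cD f=-\mu(f\cL f)=q(1-q)\sum_x\mu\big(c_x(\nabla_xf)^2\big).
\]
Here $\mu_x$ averages over $\eta_x$, and $\nabla_xf$ is the value of $f$ with $x$
occupied minus its value with $x$ empty. Neither $c_x$ nor $\nabla_xf$ depends on
$\eta_x$.

We write $\pp_\mu$ and $\ee_\mu$ for the stationary process in a fixed
environment, and $\tau_0$ for the first time at which the origin is empty. The
relaxation time $\trel$ is the supremum of $\Var f/\cD f$ over non-constant local
functions.

\subsection{Results}

Our goal is the following statement, which is Theorem 2.2 of \cite{Sh} together
with Remark 2.3 there.

\begin{thm}\label{thm:main}
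The KCM with mixed thresholds has the following properties.
\begin{enumerate}
\item For a universal constant $c>0$, $\nu$-almost surely $\trel\ge e^{c/q}$ for
all $q\le\frac12$.
\item For $\nu$-almost every $\omega$ there are $\alow,\aup\in(0,\infty)$ such
that
\begin{align}
\pp_\mu\big[\tau_0\ge q^{-\aup}\big]&\xrightarrow{q\to0}0,\label{eq:upper}\\
\pp_\mu\big[\tau_0\le q^{-\alow}\big]&\xrightarrow{q\to0}0,\label{eq:lower}
\end{align}
and $\ee_\mu[\tau_0]\ge q^{-\alow}$ for all small $q$.
\item The exponents can be chosen so that $\nu(\aup<\alpha_0)>0$ and
$\nu(\alow<\alpha_0)<1$ for some constant $\alpha_0$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (1) concerns small $q$, and its range is left implicit in \cite{Sh}. Our
proof allows any number smaller than $1$ in place of $\frac12$, with a different
$c$.
\end{rem}

The proof of Theorem \ref{thm:main} consists of Sections \ref{sec:tools} and
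\ref{sec:kcm}. The same argument gives the extension to higher dimensions
\cite[Theorem 2.6]{Sh}.

\begin{thm}\label{thm:zd}
On $\zz^d$, let the thresholds be i.i.d.\ in $\{1,\dots,d\}$, and equal to $1$
with probability $\pi>0$. Then part (2) of Theorem \ref{thm:main} holds.
\end{thm}

Finally, we include a direct proof of the companion result for the bootstrap
percolation \cite[Theorem 2.1]{Sh}, which avoids the chemical distance estimate
of \cite{AP} used there. In this process empty sites stay empty, and at each step
all sites with $c_x=1$ become empty. Let $\tbp$ be the time at which it empties
the origin.

\begin{thm}\label{thm:bp}
On $\zz^2$, for $\nu$-almost every $\omega$,
\[
\lim_{a\to\infty}\limsup_{q\to0}\mu\Big[\tbp\ge\frac a{\sqrt q}\Big]=0,
\qquad
\lim_{a\to0}\limsup_{q\to0}\mu\Big[\tbp\le\frac a{\sqrt q}\Big]=0.
\]
\end{thm}

\section{Some tools}\label{sec:tools}

Throughout this section the environment is fixed and the dimension is arbitrary.
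We begin with two standard ways of relating $\tau_0$ to the Dirichlet form.

\begin{lem}\label{lem:flux}
If $A$ is a local event containing $\{\eta_0=0\}$, then
$\pp_\mu[\tau_0\le t]\le\mu(A)+t\,\cD\One_A$.
\end{lem}

\begin{proof}
If $\tau_0\le t$, the process either starts in $A$ or jumps from $A^c$ to $A$ by
time $t$. By stationarity, the expected number of such jumps is
$t\,\mu(\One_{A^c}\cL\One_A)$. This equals $t\,\cD\One_A$, since
$\mu(\cL\One_A)=0$.
\end{proof}

\begin{lem}\label{lem:resolvent}
For $t>0$, let $\cU_t$ be the set of local functions $u:\Omega\to[0,1]$ that
vanish on $\{\eta_0=0\}$ and satisfy $\cD u\le1/t$. Then
\[
\pp_\mu[\tau_0\ge t]\le2\sup_{u\in\cU_t}\mu(u).
\]
\end{lem}

\begin{proof}
Let $V$ be a finite box containing the origin. Consider the dynamics in $V$ with
all other sites kept empty, and mark it with a superscript $V$. This is a finite
Markov chain, reversible with respect to $\mu$. Set
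\[
u(\eta)=1-\ee^V_\eta\big[e^{-\tau_0/t}\big].
\]
Then $u=0$ on $\{\eta_0=0\}$, and conditioning on the first jump gives
$-\cL^Vu=(1-u)/t$ on $\{\eta_0=1\}$. The empty boundary can only increase the
constraints $c_x$, so
\[
\cD u\le\cD^Vu=-\mu(u\cL^Vu)=\mu\big(u(1-u)\big)/t\le1/t .
\]
Thus $u\in\cU_t$, and $\mu(u)\ge(1-e^{-1})\,\pp^V_\mu[\tau_0\ge t]$. In the
graphical construction, the trajectory of the origin up to time $t$ almost surely
depends on finitely many sites (see, e.g., \cite[Section 3.3]{Ma}). Hence
$\pp^V_\mu[\tau_0\ge t]\to\pp_\mu[\tau_0\ge t]$ as $V$ grows to the whole
lattice.
\end{proof}

The geometry of the constraints will enter the upper bound through the next
definition only.

\begin{defn}
A finite set $S$ \emph{spans} a finite set $U\supseteq S$ if the sites of
$U\setminus S$ can be added to $S$ one at a time, so that each added site $x$ has
at least $\omega_x$ neighbors in the set built so far. Two finite sets $S,S'$ are
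\emph{linked} if each of them spans $S\cup S'$.
\end{defn}

\begin{lem}\label{lem:linked}
Let $u\in\cU_t$, and put $h(S)=\mu(u\mid S\text{ is empty})$. If $S$ and $S'$ are
linked and $|S\cup S'|\le m$, then
\[
|h(S)-h(S')|\le m\,q^{-m/2}\,t^{-1/2}.
\]
\end{lem}

\begin{proof}
Suppose that $x\notin W$ has at least $\omega_x$ neighbors in a finite set $W$.
Since $\mu$ is a product measure,
\[
h(W)-h(W\cup\{x\})=(1-q)\,\mu(\nabla_xu\mid W\text{ is empty}).
\]
The event that $W$ is empty has probability $q^{|W|}$, and on it $c_x=1$. By
Jensen's inequality,
\[
\big(h(W)-h(W\cup\{x\})\big)^2
\le(1-q)^2q^{-|W|}\mu\big(c_x(\nabla_xu)^2\big)
\le q^{-|W|-1}\cD u\le q^{-|W|-1}/t .
\]
Growing $S$ to $S\cup S'$ and growing $S'$ to $S\cup S'$ takes at most $m$ such
additions in total, and $|W|+1\le m$ in each of them.
\end{proof}

\begin{prop}\label{prop:chain}
Let $S_0,S_1,\dots$ be pairwise disjoint sets of $n$ sites each. Assume that
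$0\in S_0$ and that $S_j$ is linked to $S_{j+1}$ for all $j$. Then
$\pp_\mu[\tau_0\ge q^{-\alpha}]\to0$ as $q\to0$, for every $\alpha>4n$.
\end{prop}

\begin{proof}
Let $u\in\cU_t$. Since $h(S_0)=0$, Lemma \ref{lem:linked} gives
$h(S_j)\le2nj\,q^{-n}t^{-1/2}$. Either none of $S_0,\dots,S_{l-1}$ is empty or
one of them is, so from $0\le u\le1$ we get
\begin{equation}\label{eq:union}
\mu(u)\le(1-q^n)^l+\sum_{j<l}q^nh(S_j)\le e^{-lq^n}+n\,l^2\,t^{-1/2}.
\end{equation}
Take $t=q^{-\alpha}$ and $l=\lceil q^{-\beta}\rceil$ with $n<\beta<\alpha/4$. The
right-hand side tends to $0$, and Lemma \ref{lem:resolvent} completes the proof.
\end{proof}

\section{Proof of the results}

\subsection{The KCM on $\zz^2$}\label{sec:kcm}

\subsubsection{Relaxation time}

For $k\ge1$ let $\Lambda_k=\{-(2k-1),\dots,2k-1\}^2$. The following bottleneck
will be used here with $k$ of order $1/q$, and again later with $k$ fixed.

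\begin{lem}\label{lem:bottleneck}
If all sites of $\Lambda_k$ are difficult, there is a local event
$A\supseteq\{\eta_0=0\}$ with
\[
\mu(A)\le8kq,\qquad\cD\One_A\le16k\,(8kq)^k .
\]
\end{lem}

\begin{proof}
For $Y\subseteq\Lambda_k$, let $[Y]$ be obtained from $Y$ by repeatedly adding
sites of $\Lambda_k$ that have two neighbors in the current set, as long as this
is possible. Let $X$ be the set of empty sites of $\Lambda_k$, and let
$A=\{0\in[X]\}$.

A \emph{strip} is the union of two adjacent columns, or two adjacent rows, of
$\Lambda_k$. It has fewer than $8k$ sites, so it meets $X$ with probability at
most $8kq$. A site of a strip has at most one neighbor in $\Lambda_k$ outside the
strip. Therefore \emph{a strip that meets $[X]$ also meets $X$}. Applied to a
strip containing the origin, this gives $\mu(A)\le8kq$.

Since $A$ is monotone in $X$, and $c_x(\nabla_x\One_A)^2$ does not depend on
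$\eta_x$,
\[
\cD\One_A=(1-q)\sum_{x\in\Lambda_k}\mu(G_x),\qquad
G_x=\big\{c_x=1,\ x\in X,\ 0\in[X],\ 0\notin[X\setminus\{x\}]\big\}.
\]
If all four neighbors of $x$ are in $\Lambda_k$, then $c_x=1$ implies
$x\in[X\setminus\{x\}]$, so $G_x$ cannot occur. Fewer than $16k$ sites remain.
Fix one of them, say on the right side of $\Lambda_k$, and suppose that $G_x$
occurs. Let $K$ be the connected component of the origin in $[X]$. Sites are only
added with the help of their neighbors, so $K\subseteq[X\cap K]$. Hence $x\in K$,
for otherwise $0\in[X\setminus\{x\}]$. It follows that $K$ meets each of the $k$
disjoint strips formed by the columns $2j$ and $2j+1$, for $0\le j<k$. All these
strips then meet $X$, and by independence $\mu(G_x)\le(8kq)^k$.
\end{proof}

Almost surely, every $\Lambda_k$ has a translate in which all sites are
difficult. For $q\le\frac1{16}$, apply the lemma in such a translate with
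$k=\lfloor1/(16q)\rfloor$. Then $q\le\mu(A)\le\frac12$ and
$\cD\One_A\le2^{-k}/q$, so
\[
\trel\ge\frac{\Var\One_A}{\cD\One_A}\ge q^2\,2^{k-1}.
\]
This exceeds $e^{1/(32q)}$ for $q$ below a universal constant $q_0$. For
$q_0\le q\le\frac12$, the test function $\eta_0$ gives
$\trel\ge1/\mu(c_0)\ge\frac{16}{15}$. Part (1) of Theorem \ref{thm:main} follows,
with $c=\min\{\frac1{32},q_0\log\frac{16}{15}\}$.

\subsubsection{Proof of \eqref{eq:upper}}

Tile $\zz^2$ by the boxes $Li+\{0,\dots,L-1\}^2$, $i\in\zz^2$. As in \cite{Sh}, a
box is \emph{good} if each of its rows and columns contains an easy site.

\begin{claim}\label{claim:good}
Two good boxes that share a side are linked.
\end{claim}

\begin{proof}
Start from either box and add the other line by line, moving away from the common
side. In each line add an easy site first; it has a neighbor in the previous
line. Then proceed along the line in both directions. Each new site has one
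neighbor in the previous line and one in the current line.
\end{proof}

Boxes are good independently, with probability $p_L\ge1-2L(1-\pi)^L$, which tends
to $1$. Let $\theta(p)$ be the probability that the origin starts an infinite
self-avoiding open path in site percolation on $\zz^2$ with parameter $p$. By the
Peierls argument, $\theta(p)\to1$ as $p\to1$ (see \cite[Chapter 1]{Gr}). So, with
probability at least $\sup_L\theta(p_L)=1$, there is an $L$ for which the box of
the origin starts an infinite self-avoiding path of good boxes. Let $L(\omega)$
be the least one. Claim \ref{claim:good} and Proposition \ref{prop:chain} give
\eqref{eq:upper} with
\[
\aup=4L(\omega)^2+1 .
\]

\subsubsection{Proof of \eqref{eq:lower} and of the remaining assertions}

Let $k=k(\omega)$ be the largest integer for which $\Lambda_k$ has only difficult
sites, and let $k=1$ if there is no such integer. Almost surely $k$ is finite. We
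apply Lemma \ref{lem:flux} to the event of Lemma \ref{lem:bottleneck} in the
first case, and to $A=\{\eta_0=0\}$, for which $\cD\One_A\le q$, in the second.
In both cases
\[
\pp_\mu[\tau_0\le t]\le8kq+16k\,(8kq)^k\,t ,
\]
which tends to $0$ for $t=q^{-k+1/4}$. This proves \eqref{eq:lower} with
\[
\alow=k(\omega)-\tfrac12 ,
\]
and also shows that $\ee_\mu[\tau_0]\ge\frac12q^{-k+1/4}\ge q^{-\alow}$ for small
$q$.

Since $\aup$ is almost surely finite, $\nu(\aup<\alpha_0)>0$ for some $\alpha_0$.
For any integer $j>\alpha_0+1$, all sites of $\Lambda_j$ are difficult with
positive probability, and then $\alow>\alpha_0$. This is part (3), and the proof
of Theorem \ref{thm:main} is complete. \qed

\subsection{The size of the exponent}

Theorem \ref{thm:main} does not specify $\aup$, but the proof in \cite{Sh} gives
$5L+3$, which is linear in $L$. For completeness we show that Lemma
\ref{lem:linked} recovers this, and in fact gives any $\aup>5L$, if we use lines
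instead of boxes.

By the proof of Claim \ref{claim:good}, two adjacent parallel lines of a good box
are linked, and so are the two lines along the common side of two good boxes. In
a good box, identified with $\{1,\dots,L\}^2$, consider the hooks
\[
\Gamma_i=\big(\{i\}\times\{1,\dots,L\}\big)\cup\big(\{1,\dots,i\}\times\{L\}\big),
\qquad1\le i\le L,
\]
which play the role of the rotation move of \cite{Sh}. Consecutive hooks are
linked, since their union is obtained from either one by completing a column next
to a full column. The hook $\Gamma_1$ is the first column, and $\Gamma_L$ is
symmetric about the diagonal, so the reflected hooks lead from $\Gamma_L$ to the
first row.

Let $C_j$ be the first column of the $j$-th box on the path, so that $0\in C_0$.
By the above, $C_j$ and $C_{j+1}$ are joined by at most $5L$ links, each involving
at most $3L$ sites. Hence $h(C_j)\le15L^2j\,q^{-3L/2}t^{-1/2}$, and
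\eqref{eq:union} becomes
\[
\mu(u)\le e^{-lq^L}+8L^2\,l^2\,q^{-L/2}\,t^{-1/2}.
\]
For $t=q^{-\alpha}$ with $\alpha>5L$, this tends to $0$ if
$l=\lceil q^{-\beta}\rceil$ and $L<\beta<(\alpha-L)/4$.

\subsection{The KCM on $\zz^d$}

We prove Theorem \ref{thm:zd}. The lower bounds hold with $\alow=\frac12$, by
Lemma \ref{lem:flux} with $A=\{\eta_0=0\}$. For the upper bound it suffices to
find the sets required by Proposition \ref{prop:chain}. When $d=1$ all sites are
easy, and we take $S_j=\{j\}$.

For $d\ge2$ we use a theorem of Schonmann \cite[Section 3]{Sch}: for all $r\ge1$
and $\pi>0$ there are $C,\gamma>0$ such that the $r$-neighbor bootstrap
percolation inside $\{1,\dots,L\}^r$, started from an i.i.d.\ set of density
$\pi$, covers this cube with probability at least $1-Ce^{-\gamma L}$.

Call a cube of side $L$ in $\zz^d$ \emph{good} if each of its $dL$ slices parallel
to a face is covered by the $(d-1)$-neighbor bootstrap percolation inside that
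slice, started from its easy sites. A cube is good with probability at least
$1-dLCe^{-\gamma L}$, which tends to $1$. Two good cubes that share a face are
linked. Indeed, once a slice has been added, it supplies one neighbor to each site
of the next slice. We can then add the easy sites of the next slice, and after
them any of its sites with $d-1$ added neighbors in that slice. As before, almost
surely for some $L$ the cube of the origin starts an infinite self-avoiding path
of good cubes, and we may take $\aup=4L^d+1$. \qed

\subsection{The bootstrap percolation on $\zz^2$}

We prove Theorem \ref{thm:bp}; all intervals below are intervals of integers. If
$\tbp\le t$ then $[-t,t]^2$ contains an initially empty site, which has
probability at most $(2t+1)^2q$. This gives the second limit.

For the first limit, call $z$ a \emph{seed} if for every $j\ge1$ both
$z+\{j\}\times[0,j-1]$ and $z+[0,j-1]\times\{j\}$ contain an easy site. This is
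the infinite version of the excellent squares of \cite{Sh}, and it has probability
$\rho=\prod_{j\ge1}(1-(1-\pi)^j)^2>0$. If a seed $z$ is initially empty, then
$z+[0,j]^2$ is empty at most $j+1$ steps after $z+[0,j-1]^2$. So $z+[0,w]^2$ is
empty by time $2w^2$.

Let $g_i(x)$ be the least $m\ge0$ for which $x+me_i$ is easy. The variables $g_2$
along a row are i.i.d.\ geometric, and so are the variables $g_1$ along a column.
By the ergodic theorem, the Chernoff bound and the Borel-Cantelli lemma, there is
$C=C(\pi)$ such that almost surely, for all large $n$ and
$w=\lfloor\sqrt n\rfloor$:
\begin{enumerate}
\item $[-n,-1]^2$ contains at least $\rho n^2/2$ seeds;
\item $g_1,g_2\le w$ on $[-n,n]^2$;
\item the sum of $2g_2+1$ over any row of $[-n,n]^2$, and the sum of $2g_1+1$
over any column, are at most $Cn$.
\end{enumerate}

Say that $x$ is \emph{reached at time $T$} if $x+me_2$ is empty by time $T+m$ for
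all $0\le m\le w$. Let $x\in[-n,n]^2$ and $g=g_2(x)$, and suppose that $x-e_1$ is
reached at time $T$. The easy site $x+ge_2$ is empty by time $T+g+1$. Going up
from it, $x+me_2$ is empty by time $T+m+1$ for $g\le m\le w$. Going down, all
$x+me_2$ with $0\le m\le g$ are empty by time $T+2g+1$. Thus $x$ is reached at
time $T+2g+1$.

An initially empty seed $z=(z_1,z_2)\in[-n,-1]^2$ is reached at time $2n$. Moving
right along its row and using (3), we find that $[0,w]\times\{z_2\}$ is empty by
time $(2+C)n$. We repeat the argument with the coordinates exchanged, moving up
from $(0,z_2)$, and find that the origin is empty by time $(2+2C)n$. By (1),
\[
\mu\big[\tbp>(2+2C)n\big]\le(1-q)^{\rho n^2/2}.
\]
Taking the largest $n$ with $(2+2C)n<a/\sqrt q$, the upper limit as $q\to0$ is at
most $\exp\big(-\rho a^2/(8(1+C)^2)\big)$, which tends to $0$ as $a\to\infty$.
\qed

\section{Conclusions and further questions}

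The polynomial bound on $\tau_0$ comes down to a statement about the bootstrap
percolation alone: there is an infinite sequence of disjoint sets of a fixed size,
starting at the origin, in which consecutive sets can empty one another.
Proposition \ref{prop:chain} converts any such sequence into a bound for the KCM,
and it uses no property of the law of the environment.

We have not treated the other results of \cite{Sh}, namely the bootstrap
percolation for $d\ge3$ and the mixture with the North-East constraint. Nor does
our argument close the gap between $\alow$ and $\aup$. It is conjectured in
\cite{Sh} that $\log\tau_0/\log\frac1q$ converges to a random exponent, of order
$1/\pi$ for small $\pi$. It would be interesting to know how close one can get to
this exponent by optimizing the chain of linked sets.

\end{document}
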